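# Mirabolic sheaves and the unimodality of monomial characters of Hecke algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper concerns a conjecture of M. Haiman [Ha] on the values of the monomial characters of the Hecke algebra at the Kazhdan–Lusztig basis. We construct a positive decomposition of the Frobenius character of an arbitrary basis element. From it we deduce both halves of the conjecture, positivity and unimodality, for a class of pairs (shape, permutation). The class contains every hook shape with every permutation, whether or not the Schubert variety is smooth. (Earlier work is discussed in the *Notes* below.)

Let $H_n$ be the Hecke algebra of $\mathfrak S_n$ over $\mathbb Z[v^{\pm1}]$, with $q=v^2$, and let $C'_w=v^{-\ell(w)}\sum_xP_{x,w}(q)T_x$ be its Kazhdan–Lusztig basis. The irreducible characters $\chi^\lambda$ are labelled so that $\chi^{(n)}(T_x)=q^{\ell(x)}$. The *monomial characters* $\phi_\lambda$ are defined by
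$$
\operatorname{ch}(C'_w)=\sum_{\lambda}\chi^\lambda(C'_w)\,s_\lambda=\sum_{\lambda}\phi_\lambda(C'_w)\,h_\lambda. \tag{1}
$$
Put
$$
[j]=\frac{v^j-v^{-j}}{v-v^{-1}},\qquad \mathbb U=\sum_{j\ge1}\mathbb N\,[j],\qquad \Lambda^+=\sum_\mu\mathbb U\,s_\mu .
$$
Haiman's conjecture ([Ha], Conjecture 2.1) says that the polynomial $v^{\ell(w)}\phi_\lambda(C'_w)\in\mathbb Z[q]$ has nonnegative, symmetric and unimodal coefficients. Equivalently, $\phi_\lambda(C'_w)\in\mathbb U$.

**Theorem A.** *For each $w\in\mathfrak S_n$ there exist $c\in\mathbb U$ and $N_{r,a}\in\Lambda^+$ such that*
$$
\operatorname{ch}(C'_w)=c\,h_1^n+\sum_{r\ge0,\ a\ge2}h_1^r\,h_a\,N_{r,a}. \tag{2}
$$

(See Corollary 2.2.) Writing $<$ for the dominance order, we obtain

**Theorem B.** *Let $w\in\mathfrak S_n$ and $\lambda\vdash n$. Suppose that no $\kappa<\lambda$ with $\chi^\kappa(C'_w)\ne0$ has a part $\ge2$ in common with $\lambda$. Then $\phi_\lambda(C'_w)\in\mathbb U$. In particular, Haiman's conjecture holds for all hooks $\lambda=(a,1^{n-a})$ and all $w$.*

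(See Theorem 2.3, and Corollary 5.1 for shapes other than hooks.) This is a partial answer: the conjecture for arbitrary $\lambda$ and $w$ is not settled here.

We prove both theorems for a larger family, the intersection complexes of orbits on the variety of two flags and a covector. Our induction runs in this *mirabolic* family and leaves the Hecke algebra at its first step.

Section 1 collects the facts on perverse sheaves that we need. In Section 2 we state a recursion for mirabolic characters and derive Theorems A and B from it. Section 3 contains two lemmas, from which the recursion is proved in Section 4. Section 5 gives some complements.

*Notes.* Haiman proved that $\chi^\lambda(C'_w)\in\mathbb U$ ([Ha], Lemma 1.1). For smooth $w$, the function $\omega\operatorname{ch}(v^{\ell(w)}C'_w)$ is the chromatic quasisymmetric function of a unit interval graph [CHSS, AN1]. In that case positivity was proved for hooks by Hwang [Hw], for all shapes at $q=1$ by Hikita [Hi], and for all shapes coefficientwise in the preprint [O]. Haiman's proposed reduction of singular permutations to smooth ones is false [AN1], so these results do not cover general $w$.

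The decomposition theorem was applied to the first line of the flag by Abreu and Nigro [AN3], for Hessenberg varieties. It is related to Lusztig's parabolic character sheaves [L2]. Lemma 3.1 is a version of a classical fact of control theory: state feedback moves the poles of a transfer function and leaves its numerator unchanged (see [K]). What we add is a way to iterate the decomposition, by means of the covector and a Fourier transform.

## §1: Lefschetz complexes and Hecke algebra characters

Varieties and sheaves are over $\mathbb C$. For a perverse sheaf $S$, put
$$S\langle j\rangle=S[j-1]\oplus S[j-3]\oplus\dots\oplus S[1-j].$$
A *Lefschetz complex* is a finite direct sum of complexes $S\langle j\rangle$ with $S$ simple and of geometric origin. We call it *equivariant* for a connected group if all these $S$ are equivariant. The decomposition theorem, the relative hard Lefschetz theorem ([BBD], 6.2.5 and 6.2.10) and the Clebsch–Gordan rule give:

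**(L1)** The direct image of a Lefschetz complex under a projective morphism is a Lefschetz complex.

Let a connected group $G$ act on $X$, and let $f:T\to X$ be a morphism of smooth irreducible varieties. We say that $f$ is *transversal* if the map $G\times T\to X$, $(g,t)\mapsto gf(t)$, is smooth. We then put $f^\dagger=f^*[\dim T-\dim X]$. Smooth morphisms are transversal. The standard properties of smooth inverse images ([BBD], 4.2) give:

**(L2)** If $S$ is a simple equivariant perverse sheaf of geometric origin, then $f^\dagger S$ is a semisimple perverse sheaf of geometric origin. If $S$ is an intermediate extension from a $G$-stable locally closed set $Y$, then $f^\dagger S$ is one from $f^{-1}(Y)$.

**(L3)** If $f$ is smooth and surjective with connected fibres, then $f^\dagger$ is fully faithful on perverse sheaves, and its image is closed under subquotients.

Let $U_m$ be the variety of monic polynomials $\chi(z)$ of degree $m$ with distinct nonzero roots. Ordering the roots gives an $\mathfrak S_m$-cover $\widetilde U_m\to U_m$.

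For a Lefschetz complex $L$ on $U_m$, let $L^\circ$ be the sum of its summands with full support. We call $L$ *split* if $L^\circ=\bigoplus_iIC(\lambda_i)\langle j_i\rangle$. Here $IC(\lambda)$ is the simple perverse sheaf attached, through this cover, to the irreducible representation $\lambda$ of $\mathfrak S_m$. In that case we set
$$
\operatorname{ch}L=\sum_i[j_i]\,s_{\lambda_i}\in\Lambda^+ .
$$

Let $V_m$ be the space of polynomials of degree $<m$, and let $\xi_0(f)$ be the coefficient of $z^{m-1}$ in $f$. For $\chi\in U_m$ define the companion operator
$$
A_\chi f=zf-\xi_0(f)\chi\qquad(f\in V_m). \tag{1.1}
$$
Write $V=V_m$ and $G=GL(V)$. The map
$$
G\times U_m\to G\times V^*,\qquad (g,\chi)\mapsto(gA_\chi g^{-1},\ \xi_0g^{-1}) \tag{1.2}
$$
is an open embedding. Its image consists of the pairs of a regular semisimple operator and a cyclic covector. In particular, $\gamma:U_m\to G$, $\chi\mapsto A_\chi$, is transversal for the conjugation action.

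Let $\mathcal B(V)$ be the variety of complete flags, and let $\mathcal C_w$ be the intersection complex of the $G$-orbit of type $w$ in $\mathcal B(V)^2$. Pull $\mathcal C_w$ back by $\dagger$ along $(A,F)\mapsto(F,A^{-1}F)$, and let $K_w$ be the direct image on $G$.

**Theorem 1.1** (Lusztig [L1]; see [AN2] for this form). *The complex $\gamma^\dagger K_w$ is split, and its character is $\operatorname{ch}(C'_w)$.*

The choice between $A$ and $A^{-1}$ does not matter here, since inverting the roots commutes with the action of $\mathfrak S_m$ on $\widetilde U_m$.

Let $U_{a,b}\subset U_a\times U_b$ be the set of coprime pairs $(\chi',\chi'')$. Let $\mu:U_{a,b}\to U_{a+b}$ be the multiplication map, which is finite and étale, and let $\rho:U_{a,b}\to U_b$ be the second projection. For a Lefschetz complex $N$ on $U_b$, put $I_aN=\mu_*\rho^\dagger N$.

**Lemma 1.2.** *If $I_aN$ is split, then $N$ is split and $\operatorname{ch}I_aN=h_a\operatorname{ch}N$.*

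*Proof.* Summands of $N$ with smaller support do not contribute to $(I_aN)^\circ$. We may therefore work with a local system $\mathcal L$ on a dense open subset of $U_b$.

The cover $\widetilde U_{a+b}\to U_{a+b}$ factors through $\mu$, and $\rho^*\mathcal L$ is a summand of $\mu^*\mu_*\rho^*\mathcal L$. Hence $\mathcal L$ becomes trivial on a dense open subset of $\widetilde U_{a+b}$. The map $\widetilde U_{a+b}\to\widetilde U_b$ is smooth with irreducible fibres, so $\mathcal L$ is already trivial on a dense open subset of $\widetilde U_b$.

Thus $\mathcal L$ comes from a representation $R$ of $\mathfrak S_b$, and $\mu_*\rho^*\mathcal L$ comes from $\operatorname{Ind}_{\mathfrak S_a\times\mathfrak S_b}^{\mathfrak S_{a+b}}(1\boxtimes R)$. ∎

## §2: Mirabolic characters and monomial coefficients

Put $X(V)=\mathcal B(V)^2\times V^*$. The group $G$ has finitely many orbits on $X(V)$, and likewise on $\mathcal B(V)^2\times V$ [MWZ, T]. Each stabilizer is an open subset of an affine space of matrices, hence connected. So the simple equivariant perverse sheaves on these varieties are the intersection complexes of orbits, and they are of geometric origin.

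A *mirabolic complex of rank $m$* is an equivariant Lefschetz complex $M$ on $X(V_m)$. By (1.2), the map
$$
\iota:U_m\times\mathcal B(V)\to X(V),\qquad(\chi,F)\mapsto(F,A_\chi^{-1}F,\xi_0)
$$
is transversal. We define a Lefschetz complex on $U_m$ by
$$
L(M)=\operatorname{pr}_{1*}\iota^\dagger M. \tag{2.1}
$$
For $M=\mathcal C_w\boxtimes\mathbb C_{V^*}[m]$, base change gives $L(M)=\gamma^\dagger K_w$.

The following recursion is the central result of the paper.

**Theorem 2.1.** *Let $M$ be a mirabolic complex of rank $m$.*

1. *The complex $L(M)$ is split. We write $\operatorname{ch}M$ for its character.*
2. *If $m\ge1$, there exist a mirabolic complex $M'$ of rank $m-1$ and $N_2,\dots,N_m\in\Lambda^+$ such that*
$$
\operatorname{ch}M=h_1\operatorname{ch}M'+\sum_{a=2}^mh_aN_a. \tag{2.2}
$$

We postpone the proof to Section 4 and first draw the consequences. In rank $0$ we have $\operatorname{ch}M\in\mathbb U$. Iterating (2.2) therefore gives

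**Corollary 2.2.** *For every mirabolic complex $M$ of rank $m$ there exist $c\in\mathbb U$ and $N_{r,a}\in\Lambda^+$ such that*
$$
\operatorname{ch}M=c\,h_1^m+\sum_{r\ge0,\ a\ge2}h_1^rh_aN_{r,a}. \tag{2.3}
$$

**Theorem 2.3.** *Let $\lambda\vdash m$. Suppose that no $\kappa<\lambda$ for which $s_\kappa$ occurs in $\operatorname{ch}M$ has a part $\ge2$ in common with $\lambda$. Then the coefficient of $h_\lambda$ in $\operatorname{ch}M$ belongs to $\mathbb U$. The hypothesis always holds when $\lambda$ is a hook.*

*Proof.* The first term of (2.3) contributes $c$ or $0$. The term $h_1^rh_aN_{r,a}$ contributes only if $\lambda=(a,1^r)\cup\alpha$ for some partition $\alpha$. Its contribution is then the coefficient of $h_\alpha$ in $N_{r,a}$.

Suppose that $s_\beta$ occurs in $N_{r,a}$ for some $\beta<\alpha$, and put $\kappa=(a,1^r)\cup\beta$. By the Pieri rule, $s_\kappa$ occurs in $h_1^rh_as_\beta$. All terms of (2.3) lie in $\Lambda^+$, so nothing cancels and $s_\kappa$ occurs in $\operatorname{ch}M$. But $\kappa<\lambda$, and $\kappa$ shares the part $a$ with $\lambda$. This contradicts the hypothesis.

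Each $s_\beta$ is $h_\beta$ plus a combination of the $h_\delta$ with $\delta>\beta$. Hence the coefficient of $h_\alpha$ in $N_{r,a}$ equals that of $s_\alpha$, which lies in $\mathbb U$.

Finally, if $\kappa<(a,1^{m-a})$, then $\kappa_1<a$. So hooks satisfy the hypothesis. ∎

By Theorem 1.1, Theorems A and B are the case $M=\mathcal C_w\boxtimes\mathbb C_{V^*}[n]$.

## §3: Companion operators and the Fourier transform

The first lemma shows that a companion operator, taken modulo a line, is independent of part of its spectrum up to conjugacy.

**Lemma 3.1.** *Let $1\le a\le m$ and $0\ne p\in V_a$. Let $(\chi',\chi'')$ and $(\chi_0,\chi'')$ be points of $U_{a,m-a}$ such that $\chi'$ and $\chi_0$ are prime to $p$. Put $\ell=\mathbb C\,p\chi''\subset V_m$. Then there is $g\in GL(V_m)$, depending algebraically on $(\chi',\chi_0,\chi'',[p])$, such that*
$$
g\ell=\ell,\qquad\xi_0g=\xi_0,\qquad gA_{\chi'\chi''}\equiv A_{\chi_0\chi''}\,g\pmod\ell. \tag{3.1}
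$$

*Proof.* Homogenize with a variable $u$. Then $V_m$ is the space of binary forms of degree $m-1$, the covector $\xi_0$ is evaluation at $\infty=(1,0)$, and (1.1) reads
$$u\,A_\chi f=zf-\xi_0(f)\chi.$$
Put $P=p\chi''$, a form of degree $m-1$. Let $D\subset\mathbb P^1$ be the subscheme $uP=0$, which has length $m$. Restriction identifies $V_m$ with $H^0(D,\mathcal O(m-1))$. Under this identification, $\ell$ is the kernel of multiplication by $u$.

The forms $\chi'$ and $\chi_0$ vanish nowhere on $D$. So $\varphi=\chi_0/\chi'$ is a unit of $\mathcal O_D$, and $\varphi(\infty)=1$. Let $g$ be multiplication by $\varphi$. It preserves $\ell$ and $\xi_0$, and it depends algebraically on the data. On $D$ we have
$$
u\,gA_{\chi'\chi''}f=\varphi\,\bigl(zf-\xi_0(f)\chi'\chi''\bigr)=z\,gf-\xi_0(gf)\chi_0\chi''=u\,A_{\chi_0\chi''}\,gf .
$$
Hence $gA_{\chi'\chi''}f-A_{\chi_0\chi''}gf\in\ell$. ∎

Let $\mathcal F$ denote the Fourier transform of monodromic complexes on a vector bundle, normalized to preserve perversity ([Br]; [KS], §§3.7 and 10.3). It is an equivalence, and it commutes with base change and with proper direct image in the base. It preserves equivariance. It takes the constant perverse sheaf on a subbundle to the one on the annihilator.

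In particular, for $W=V_k$, it gives a bijection between equivariant Lefschetz complexes on $\mathcal B(W)^2\times W$ and mirabolic complexes of rank $k$.

Let $Q$ be an equivariant Lefschetz complex on $\mathcal B(W)^2\times W$. Pull it back by $\dagger$ along the smooth map $(A,H,y)\mapsto(H,A^{-1}H,y)$, and let $\Pi Q$ be the direct image on $GL(W)\times W$. Write the sum of those summands of $\Pi Q$ which are supported on $GL(W)\times\{0\}$ as $R(Q)\boxtimes\delta_0$.

**Lemma 3.2.** *One has $L(\mathcal FQ)^\circ\cong(\gamma^\dagger R(Q))^\circ$.*

*Proof.* By the compatibilities just listed, $L(\mathcal FQ)$ is the $\dagger$-pullback of $\mathcal F\Pi Q$ along $\chi\mapsto(A_\chi,\xi_0)$. By (1.2), a simple summand $S$ of $\Pi Q$ contributes to $L(\mathcal FQ)^\circ$ only if $\mathcal FS$ has full support. If $S=R\boxtimes\delta_0$, then $\mathcal FS=R\boxtimes\mathbb C_{W^*}[k]$, whose pullback is $\gamma^\dagger R$.

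It remains to show that $\mathcal FS$ does not have full support when $S$ is not supported on $y=0$. Such an $S$ is the intermediate extension of its restriction to $y\ne0$. For $A$ in a dense open subset of $GL(W)$, the suitably shifted restriction $S_A$ of $S$ to $\{A\}\times W$ is then semisimple and perverse, and has no summand supported at $0$.

Now $S_A$ is equivariant for the centralizer of $A$, a maximal torus. The orbit closures of this torus are the sums of eigenlines of $A$, and its stabilizers are connected. So $S_A$ is a direct sum of constant perverse sheaves on nonzero subspaces. Its Fourier transform is supported on a finite union of proper subspaces of $W^*$. ∎

## §4: Proof of Theorem 2.1

### Splitness

Write $M=\mathcal FQ$, and let $Q_0$ be the restriction of $Q$ to $y=0$. Then $R(Q)$ is a direct summand of $(\Pi Q)|_{y=0}$. Up to a shift, the latter is obtained from $Q_0$ by the functor that takes $\mathcal C_w$ to $K_w$.

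The composition factors of the perverse cohomology sheaves of $Q_0$ are among the $\mathcal C_w$. Hence every simple summand of $R(Q)$ is a simple summand of some $K_w$, up to a shift. Assertion (1) now follows from Theorem 1.1 and Lemma 3.2.

### The first line of the flag

From now on $m\ge1$. Let $Z$ be the variety of triples $(\ell,B,\xi)$, where $\ell\in\mathbb P(V)$, $B:V\to V/\ell$ is a surjective linear map, and $\xi\in V^*$. Let $\pi:\widetilde Z\to Z$ be the projective fibration whose fibre consists of the flags $F$ with $F_1=\ell$. Define
$$
\sigma:\widetilde Z\to X(V),\qquad(F,B,\xi)\mapsto(F,F',\xi),\qquad F'_i=B^{-1}(F_i/\ell)\quad(1\le i\le m).
$$
The map $\sigma$ is smooth, because for fixed $(F,\xi)$ the assignment $B\mapsto F'$ is a map of homogeneous spaces under precomposition by $G$. Thus
$$
K=\pi_*\sigma^\dagger M
$$
is an equivariant Lefschetz complex on $Z$. By (1.2), the map
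$$
\psi:U_m\times\mathbb P(V)\to Z,\qquad(\chi,\ell)\mapsto(\ell,\ A_\chi\bmod\ell,\ \xi_0)
$$
is transversal. Base change gives
$$
L(M)=\operatorname{pr}_{1*}\psi^\dagger K. \tag{4.1}
$$

Define the *depth* $d(\ell,B,\xi)$ as the dimension of the smallest subspace $C\supset\ell$ with $BC\subset C/\ell$. The sets $\{d\le a\}$ are closed and $G$-stable. The depth of a simple summand of $K$ is the generic value of $d$ on its support.

Since $A_\chi$ is multiplication by $z$ on $\mathbb C[z]/(\chi)$, we have
$$
d\bigl(\psi(\chi,[P])\bigr)=m-\deg\gcd(P,\chi). \tag{4.2}
$$

**Proposition 4.1.** *If $S$ is a simple summand of $K$ of depth $a$, then $\operatorname{pr}_{1*}\psi^\dagger S\cong I_aN_S$ for a Lefschetz complex $N_S$ on $U_{m-a}$.*

*Proof.* Put
$$\Gamma=U_{a,m-a}\times\mathbb P(V_a),\qquad Y=U_{m-a}\times\mathbb P(V_a),$$
and let $\rho:\Gamma\to Y$ forget $\chi'$. Consider
$$
\nu:\Gamma\to U_m\times\mathbb P(V),\qquad(\chi',\chi'',[p])\mapsto(\chi'\chi'',[p\chi'']).
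$$
This map is finite and unramified. By (4.2), its image is the locus of depth $\le a$.

The preimage of the locus of depth exactly $a$ is the open set $\Gamma^0$ on which $p$ is prime to $\chi'$. On $\Gamma^0$ one recovers $\chi''$ as a greatest common divisor, so $\nu$ maps $\Gamma^0$ isomorphically onto that locus. By (L2), $\psi^\dagger S$ is the intermediate extension of a semisimple perverse sheaf $S^0$ on $\Gamma^0$.

Choose a point in the support of each simple summand of $S^0$. Choose $\chi_0\in U_a$ prime to $p\chi''$ at all these finitely many points. Put
$$
Y^1=\{(\chi'',[p]):\gcd(\chi_0,p\chi'')=1\},\qquad\Gamma^1=\Gamma^0\cap\rho^{-1}(Y^1).
$$
By the choice of $\chi_0$, the sheaf $\psi^\dagger S$ is also the intermediate extension of $S^1=S^0|_{\Gamma^1}$. The map $\rho:\Gamma^1\to Y^1$ is smooth with connected fibres, and it has the section $s(\chi'',[p])=(\chi_0,\chi'',[p])$.

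Lemma 3.1 supplies a morphism $g:\Gamma^1\to G$ such that
$$
g(x)\cdot\psi\nu(x)=\psi\nu s\rho(x)\qquad(x\in\Gamma^1).
$$
Since $S$ is equivariant, it follows that $S^1\cong\rho^*s^*S^1$. Perversity can be tested after a smooth surjective pullback. Together with (L3), this gives $S^1\cong\rho^\dagger\mathcal N^1$ for a semisimple perverse sheaf $\mathcal N^1$ of geometric origin on $Y^1$.

Let $\mathcal N$ be the intermediate extension of $\mathcal N^1$ to $Y$. Smooth pullback and finite direct image preserve intermediate extensions. Moreover $\Gamma^1$ is dense in each fibre of $\rho$ over $Y^1$, and $\nu^{-1}\nu(\Gamma^1)=\Gamma^1$. Hence $\nu_*\rho^\dagger\mathcal N$ is the intermediate extension of $S^1$, that is,
$$
\psi^\dagger S\cong\nu_*\rho^\dagger\mathcal N. \tag{4.3}
$$

Let $N_S$ be the direct image of $\mathcal N$ on $U_{m-a}$. It is a Lefschetz complex by (L1). Pushing (4.3) forward to $U_m$ and using base change, we obtain $\operatorname{pr}_{1*}\psi^\dagger S\cong I_aN_S$. ∎

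Write $K=\bigoplus_iS_i\langle j_i\rangle$, and let $L_a$ be the sum of the $N_{S_i}\langle j_i\rangle$ over the $S_i$ of depth $a$. By (4.1),
$$L(M)\cong\bigoplus_{a=1}^mI_aL_a.$$
As $L(M)$ is split, so is every $I_aL_a$. Lemma 1.2 now yields
$$
\operatorname{ch}M=\sum_{a=1}^mh_a\operatorname{ch}L_a,\qquad\operatorname{ch}L_a\in\Lambda^+. \tag{4.4}
$$
It remains to show that $\operatorname{ch}L_1$ is the character of a mirabolic complex.

### Summands of depth one

Put $e=z^{m-1}$ and $W=V_{m-1}=\ker\xi_0$, and identify $V/\mathbb Ce$ with $W$. The pair $(\mathbb Ce,\xi_0)$ has an open orbit in $\mathbb P(V)\times V^*$, and its stabilizer is $GL(W)$. Define
$$
\begin{aligned}
\tau&:GL(W)\times W\to Z, &(A,y)&\mapsto(\mathbb Ce,\ B_{A,y},\ \xi_0),\\
\theta&:\mathcal B(W)^2\times W\to X(V), &(H,H',y)&\mapsto(\mathbb Ce+H,\ \mathbb C(e+y)+H',\ \xi_0).
\end{aligned}
$$
Here $B_{A,y}(te+x)=A(x-ty)$ for $x\in W$, and $\mathbb Ce+H$ denotes the flag with members $\mathbb Ce+H_{i-1}$.

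Both maps are $GL(W)$-equivariant open embeddings into the fibres over $(\mathbb Ce,\xi_0)$. They are therefore transversal, and $Q=\theta^\dagger M$ is an equivariant Lefschetz complex. We have
$$
B_{A,y}^{-1}(H_i)=\mathbb C(e+y)+A^{-1}H_i,
$$
so base change gives $\tau^\dagger K=\Pi Q$.

The point $\tau(A,y)$ has depth one exactly when $y=0$. If $S$ has depth $\ge2$, then by (L2) no summand of $\tau^\dagger S$ is supported on $y=0$. If $S$ has depth one, then $\tau^\dagger S=R_S\boxtimes\delta_0$ for a perverse sheaf $R_S$ on $GL(W)$. Consequently
$$
R(Q)=\bigoplus_{S_i\text{ of depth }1}R_{S_i}\langle j_i\rangle. \tag{4.5}
$$

Let $S$ have depth one. In the proof of Proposition 4.1 we then have $\Gamma=\Gamma^0=U_{1,m-1}$ and $N_S=\mathcal N$.

At the point $\psi\nu(\chi',\chi'')$, the line is $\ell=\mathbb C\chi''$. The map $B$ kills $\ell$, and it sends $f\in W$ to $zf\bmod\ell$. The automorphism of $V$ which fixes $W$ pointwise and takes $\chi''$ to $e$ therefore carries this point to $\tau(A_{\chi''},0)$.

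By equivariance, $\rho^\dagger N_S\cong\rho^\dagger\gamma^\dagger R_S$. No shift intervenes, because both sides are perverse. By (L3), $N_S\cong\gamma^\dagger R_S$.

Combining this with (4.5), we obtain $L_1\cong\gamma^\dagger R(Q)$. Put $M'=\mathcal FQ$, a mirabolic complex of rank $m-1$. Lemma 3.2 gives $\operatorname{ch}L_1=\operatorname{ch}M'$. Thus (4.4) is the required formula (2.2), and Theorem 2.1 is proved. ∎

## §5: Other shapes

Let $\operatorname{sh}(w)$ be the transpose of the Robinson–Schensted shape of $w$. The two-sided cell order of $\mathfrak S_n$ is the dominance order, so $\chi^\kappa(C'_w)\ne0$ implies $\kappa\ge\operatorname{sh}(w)$ (see [G]). This gives a way to check the hypothesis of Theorem B on the permutation itself.

**Corollary 5.1.** *Let $\lambda=(a,b,1^k)$ with $a\ge b\ge2$. If $\operatorname{sh}(w)_1+\operatorname{sh}(w)_2\ge a+b$, then $\phi_\lambda(C'_w)\in\mathbb U$.*

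*Proof.* Let $\operatorname{sh}(w)\le\kappa<\lambda$. Then $\kappa_1+\kappa_2=a+b$ and $\kappa_3\le1$. It follows that $a>\kappa_1\ge\kappa_2>b$. So $\kappa$ has no part $\ge2$ in common with $\lambda$, and Theorem B applies. ∎

Taking $w$ smooth in Theorem B shows that the coefficient of every hook $e_{(a,1^k)}$ in the chromatic quasisymmetric function of a natural unit interval graph is unimodal, as conjectured by Shareshian and Wachs [SW].

**Remark 5.2.** If the functions $N_a$ in (2.2) could be taken to be characters of mirabolic complexes for every $a$, Haiman's conjecture would follow in full by induction on the rank. We have proved this only for $a=1$. For $a\ge2$ the sheaf $\mathcal N$ of (4.3) also depends on the polynomial $p$, and we do not know how to describe it by flags in a space of dimension $m-a$.
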